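\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathsf L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\subs}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Negative spectra of quasi-Carleman operators]{Quasi-Carleman operators and their negative spectra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, quasi-Carleman operators, number of negative eigenvalues, Laplace transform}
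\subjclass[2020]{47B35, 47B25}

\begin{abstract}
D.~R.~Yafaev proved that the number of negative eigenvalues of the Hankel operator with kernel $v_0(t+\rho)^ke^{-\beta t}$, $k\ge0$, $\beta>0$, is unchanged when a positive quasi-Carleman operator is added to it. We give a short elementary proof. Its main step is the iteration of one differential-difference operator, which suppresses the quadratic form of the positive term without increasing that of the other term. The argument also yields the explicit eigenvalue counts and covers perturbations of finite rank. We include short proofs of Yafaev's theorems on the closure of positive Hankel forms and on the kernels $t^{-q}$, $q\ne1$, for which we show that the spectrum is simple.
\end{abstract}

\maketitle

\section{Introduction}

\subs{1.1}
A real function $h$ on $\R_+=(0,\infty)$ formally determines the Hankel operator
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds
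\]
in $L^2=L^2(\R_+)$; see \cite{Pe} for the general theory. For continuous $h$, the quadratic form
\[
h[f]=\int_0^\infty\!\!\int_0^\infty h(t+s)f(s)\overline{f(t)}\,ds\,dt
\]
makes sense on $\D=C_0^\infty(\R_+)$. In \cite{Y}, Yafaev studied the quasi-Carleman kernels
\begin{equation}\label{qc}
h_0(t)=(t+r)^{-q}e^{-\alpha t},\qquad q>0,\quad \alpha\ge0,\quad r\ge0,
\end{equation}
and their perturbations. Our main purpose is to simplify the proof of his theorem on the negative spectrum, Theorem~\ref{main} below. We also reprove the two theorems that precede it in \cite{Y}.

Call a signed measure $\nu$ on $[0,\infty)$ \emph{admissible} if $\int e^{-t\lambda}d|\nu|(\lambda)<\infty$ for all $t>0$. Throughout the paper $M$ is a nonnegative admissible measure and
\[
h_0(t)=\int e^{-t\lambda}\,dM(\lambda).
\]
By Euler's integral for the gamma function, kernel \eqref{qc} corresponds to
\begin{equation}\label{qcM}
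dM(\lambda)=\Gamma(q)^{-1}(\lambda-\alpha)_+^{q-1}e^{-r(\lambda-\alpha)}\,d\lambda .
\end{equation}
In terms of the Laplace transform $(\LL f)(\lambda)=\int_0^\infty e^{-t\lambda}f(t)\,dt$, Fubini's theorem gives
\begin{equation}\label{form}
h_0[f]=\int|\LL f|^2\,dM,\qquad f\in\D .
\end{equation}

\subs{1.2}
The first statement defines the unperturbed operator. For measures \eqref{qcM} it contains \cite[Theorem~1.1]{Y}.

\begin{theorem}\label{closure}
Form \eqref{form} is closable in $L^2$ if and only if $M(\{0\})=0$. In that case its closure is given by the same integral, on the set of all $f\in L^2$ for which the integral is finite. The associated self-adjoint operator $H_0\ge0$ has trivial kernel if $\supp M$ has an accumulation point in $\R_+$.
\end{theorem}

Yafaev \cite[Theorem~3.10]{Y} identified the closure for measures of at most polynomial growth. Pushnitski and Treil \cite{PT} removed this restriction, using shifts, a splitting of $M$ and an idea of Berg and Szwarc \cite{BS}. For the analogous problem for Helson and Hankel matrices, Ma, Lu and Zu \cite{MLZ} apply the cut-off $1-e^{-n\lambda}$ on the domain of an adjoint operator. We merge this cut-off and the shifts of \cite{PT} into one difference of two shifts, applied to $f$ itself. No adjoint and no splitting is then needed.

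\begin{theorem}\label{hom}
If $h_0(t)=t^{-q}$ with $q>0$ and $q\ne1$, then $H_0$ is unitarily equivalent to multiplication by the independent variable in $L^2(\R_+)$.
\end{theorem}

That the spectrum is $[0,\infty)$, absolutely continuous and of constant multiplicity is \cite[Theorem~1.2]{Y}. Multiplicity one was conjectured in \cite[\S3.4]{Y}. We combine the scaling relation used there with the Stone--von Neumann theorem.

\subs{1.3}
Now let $V$ be the Hankel operator with kernel
\begin{equation}\label{v}
v(t)=v_0(t+\rho)^ke^{-\beta t},\qquad v_0\in\R,\quad \beta>0,\quad\rho\ge0,\quad k\ge0 .
\end{equation}
It belongs to the Hilbert--Schmidt class. We write $N_-(A)$ for the dimension of the spectral subspace of a self-adjoint operator $A$ corresponding to $(-\infty,0)$.

\begin{theorem}\label{main}
Suppose that $M(\{0\})=M(\{\beta\})=0$. Then
\begin{equation}\label{eq}
N_-(H_0+V)=N_-(V).
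\end{equation}
For noninteger $k$, this number equals $[k/2]+1$ if $v_0/\Gamma(-k)>0$, and it is infinite if $v_0/\Gamma(-k)<0$.
\end{theorem}

This applies to all kernels \eqref{qc}, and so contains \cite[Theorem~1.3]{Y}. It also contains the more general \cite[Theorem~4.8]{Y}, where $M$ has a locally bounded density with power bounds at $0$ and $\infty$. The value of \eqref{eq} for integer $k$ is given in Theorem~\ref{fr}.

We know of no proof of \eqref{eq} for kernels \eqref{v} with arbitrary $k\geq 0$ other than the one in \cite{Y}. It starts from the values of $N_-(V)$ found in \cite{Yqd,Yf} and represents $v$ by an analytic functional, the sigma-function. It then constructs and estimates three different families of analytic trial functions, according to the sign or vanishing of $v_0/\Gamma(-k)$.

Our proof of \eqref{eq} needs neither prior knowledge of $N_-(V)$ nor asymptotic estimates. Let $\partial=d/dt$, let $S$ be the right shift by $1$, and put
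\[
T=I-\varepsilon(\partial-\beta)^{2\ell}S,\qquad 2\ell>k,
\]
with a small fixed $\varepsilon>0$. If $v_0/\Gamma(-k)\ge0$, then $v[T^nf]\le v[f]$ and $h_0[T^nf]\to0$ for every $f\in\D$. Thus a high power of $T$ turns any finite-dimensional negative subspace for $v$ into a negative subspace for $h_0+v$. In the remaining case, a density argument shows that both sides of \eqref{eq} are infinite. The tools are integration by parts, monotone convergence and the Weierstrass approximation theorem.

Two ingredients have earlier sources. Making an indefinite kernel definite by a polynomial in $\partial$ is a classical device in M.~G.~Krein's theory of functions with finitely many negative squares; see \cite{Sa,St}. The usefulness of cut-offs that are flat at $\lambda=\beta$ is visible in \cite[Lemmas~4.9 and~4.10]{Y}. The simplification comes from realizing such cut-offs as powers of one operator on $\D$, which can be applied to an arbitrary negative subspace.

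\subs{1.4}
Section~2 contains the identity for $T^n$. Theorems~\ref{closure} and \ref{hom} are proved in Section~3. Theorem~\ref{main} is proved in Section~4, which needs from Section~3 only the existence of $H_0$. Section~5 treats perturbations of finite rank. No result of \cite{Y,Yqd,Yf} is used in the proofs.

Functions on $\R_+$ are extended by zero to $\R$. We put $(S_af)(t)=f(t-a)$ for $a>0$, so that $S=S_1$, and denote convolution by $\star$. Integrals in $\lambda$ without limits are taken over $[0,\infty)$. The integer part of $x$ is $[x]$.

\section{The main identity}

\subs{2.1}
The space $\D$ is invariant under $\partial$, $S_a$ and convolution. For $f\in\D$ the function $\LL f$ is entire and decays exponentially as $\lambda\to+\infty$. For real $\lambda$,
\[
\LL\partial f=\lambda\,\LL f,\qquad \LL S_af=e^{-a\lambda}\LL f,\qquad \LL(\bar f\star f)=|\LL f|^2 .
\]
Moreover, $h[f]=\int_0^\infty h\,(\bar f\star f)\,dt$. Derivatives and shifts can be taken out of either factor of a convolution. Hence, if $R$ is a polynomial in $\partial$ and $S$ with real coefficients, then
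\begin{equation}\label{R}
h[Rf]=\int_0^\infty h\,R^2(\bar f\star f)\,dt .
\end{equation}

\subs{2.2}
We shall use only the following property of the perturbation.

\begin{assumption}\label{A}
The kernel $v\in C^\infty(\R_+)$ is real. There are a real polynomial $p\ne0$ and a real function $\sigma$ such that the measure $p^2\sigma\,d\lambda$ is admissible and
\[
p(-\partial)^2v(t)=\int e^{-t\lambda}p(\lambda)^2\sigma(\lambda)\,d\lambda,\qquad t>0.
\]
\end{assumption}

The function $\sigma$ need not be integrable near the zeros of $p$. Fix $\varepsilon>0$ so small that
\[
m(\lambda):=1-\varepsilon p(\lambda)^2e^{-\lambda}\ge0\qquad\text{for all }\lambda\ge0,
\]
and put $T=I-\varepsilon p(\partial)^2S$. Then $T\D\subset\D$ and $\LL Tf=m\,\LL f$.

\begin{lemma}
Let Assumption~\ref{A} hold and let $h=h_0+v$. For all $f\in\D$ and $n\ge1$,
\begin{align}
h[p(\partial)f]&=\int|\LL f|^2p^2\,(dM+\sigma\,d\lambda),\label{id1}\\
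h[T^nf]&=v[f]-\int(1-m^{2n})|\LL f|^2\sigma\,d\lambda+\int m^{2n}|\LL f|^2\,dM.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The terms containing $M$ come from \eqref{form}. If $F=p(\partial)^2G$ with $G\in\D$, then integration by parts and Fubini's theorem give
\begin{equation}\label{parts}
\int_0^\infty vF\,dt=\int_0^\infty\big(p(-\partial)^2v\big)G\,dt=\int (\LL G)\,p^2\sigma\,d\lambda=\int(\LL F)\,\sigma\,d\lambda .
\end{equation}
In view of \eqref{R}, the choice $F=p(\partial)^2(\bar f\star f)$ proves \eqref{id1}. Since
\[
I-T^{2n}=p(\partial)^2\,\varepsilon S\,(I+T+\dots+T^{2n-1}),
\]
we may also choose $F=(I-T^{2n})(\bar f\star f)$. The left side of \eqref{parts} is then $v[f]-v[T^nf]$, and $\LL F=(1-m^{2n})|\LL f|^2$. This proves \eqref{id2}.
\end{proof}

\section{Singular quasi-Carleman operators}

\subs{3.1}
\emph{Proof of Theorem~\ref{closure}.} Let $M(\{0\})=0$ and consider the graph
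\[
\G=\{(f,\LL f): f\in L^2,\ \LL f\in L^2(M)\}\subset L^2\oplus L^2(M).
\]
By the Schwarz inequality,
\begin{equation}\label{pt}
|(\LL f)(\lambda)|^2\le(2\lambda)^{-1}\|f\|^2,\qquad\lambda>0.
\end{equation}
So convergence in $L^2$ implies pointwise convergence of Laplace transforms, and $\G$ is closed. Let $\G_0\subset\G$ be the closure of $\{(f,\LL f):f\in\D\}$. We have to show that $\G_0=\G$.

Put $R_n=S_{1/n}-S_n$. Then $\LL R_nf=r_n\LL f$, where
\[
r_n(\lambda)=e^{-\lambda/n}-e^{-n\lambda},\qquad 0\le r_n(\lambda)\le\min\{1,\,n\lambda e^{-\lambda/n}\}.
\]
Together with \eqref{pt}, this gives
\[
\int|\LL R_nf|^2\,dM\le\frac n2\,\|f\|^2\int e^{-\lambda/n}\,dM,\qquad f\in L^2 .
\]
Thus the map $f\mapsto(R_nf,\LL R_nf)$ is continuous on $L^2$. It sends the dense set $\D$ into $\G_0$, and therefore sends all of $L^2$ into $\G_0$.

Now let $(f,\LL f)\in\G$. As $n\to\infty$, we have $S_{1/n}f\to f$ in norm and $S_nf\to0$ weakly in $L^2$. Also $r_n\LL f\to\LL f$ in $L^2(M)$ by dominated convergence. Hence $(f,\LL f)$ is a weak limit of elements of $\G_0$. A closed subspace is weakly closed, so $\G_0=\G$.

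If $H_0f=0$, then $\LL f$ vanishes on $\R_+\cap\supp M$. When this set has an accumulation point in $\R_+$, analyticity gives $\LL f\equiv0$, whence $f=0$.

Finally, let $M(\{0\})>0$. Take $f\in\D$ with integral $1$ and put $f_n(t)=n^{-1}f(t/n)$. Then $f_n\to0$ in $L^2$. By dominated convergence, $(\LL f_n)(\lambda)=(\LL f)(n\lambda)$ tends in $L^2(M)$ to the indicator of $\{0\}$, which is a nonzero element. So the form is not closable. \qed

\subs{3.2}
We recall the Stone--von Neumann theorem \cite[Theorem~VIII.14]{RS}. Let $U(x)$ and $W(y)$ be strongly continuous unitary groups in a separable Hilbert space such that
\begin{equation}\label{weyl}
U(x)^*W(y)U(x)=e^{ixy}W(y),\qquad x,y\in\R.
\end{equation}
Then, for some $d\le\infty$, they are simultaneously unitarily equivalent to the groups $g(\xi)\mapsto g(\xi-x)$ and $g(\xi)\mapsto e^{iy\xi}g(\xi)$ in $L^2(\R;\C^d)$.

\smallskip
\emph{Proof of Theorem~\ref{hom}.} Put $(U(x)f)(t)=\gamma^{1/2}f(\gamma t)$, where $\gamma=e^{x/(q-1)}$. This unitary group preserves $\D$, and $h_0[U(x)f]=e^xh_0[f]$ by a change of variables. Passing to the closure of the form, we obtain $U(x)^*H_0U(x)=e^xH_0$. Since $H_0$ has trivial kernel, $W(y)=H_0^{iy}$ is a unitary group, and it satisfies \eqref{weyl}.

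Consequently $H_0$ is equivalent to multiplication by $e^\xi$ in $L^2(\R;\C^d)$, where $d$ is the spectral multiplicity of the generator of $U$. The unitary map $f(t)\mapsto e^{\tau/2}f(e^\tau)$ turns $U$ into a group of translations of the scalar space $L^2(\R)$. Hence $d=1$. \qed

\section{Perturbation theory}

\subs{4.1}
Put $H=H_0+V$ and $h=h_0+v$. Denote by $N_-(h)$ the supremum of the dimensions of subspaces of $\D$ on which the form $h[\cdot]$ is negative definite, and define $N_-(v)$ likewise. By the variational principle, $N_-(A)$ for a semibounded operator $A$ is the same supremum taken over its form domain. Since $H_0\ge0$, $V$ is bounded and $\D$ is dense, we have
\begin{equation}\label{chain}
N_-(h)\le N_-(H)\le N_-(V)=N_-(v).
\end{equation}
So \eqref{eq} reduces to the inequality $N_-(h)\ge N_-(v)$. Each of identities \eqref{id2} and \eqref{id1} gives a lower bound for $N_-(h)$.

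\begin{lemma}\label{pos}
Let Assumption~\ref{A} hold with $\sigma\ge0$, and let $M$ have no atoms at the zeros of $p$. Suppose that $\K\subset\D$ is a finite-dimensional subspace and
\begin{equation}\label{cond}
v[f]<\int|\LL f|^2\sigma\,d\lambda\qquad\text{for all } f\in\K\setminus\{0\},
\end{equation}
where the integral may be infinite. Then $N_-(h)\ge\dim\K$. In particular, $N_-(h)\ge N_-(v)$.
\end{lemma}

\begin{proof}
On $[0,\infty)$ we have $0\le m<1$, except at the zeros of $p$, where $m=1$. By \eqref{id2} and the monotone and dominated convergence theorems, the sequence $h[T^nf]$ is nonincreasing and tends to $v[f]-\int|\LL f|^2\sigma\,d\lambda$. Hence the compact sets
\[
\{f\in\K:\ \|f\|=1,\ h[T^nf]\ge0\}
\]
are nested and have empty intersection, so one of them is empty. For this $n$, the operator $T^n$ is injective on $\K$ and $h$ is negative definite on $T^n\K$. The last assertion holds because \eqref{cond} is satisfied whenever $v$ is negative definite on $\K$.
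\end{proof}

\begin{lemma}\label{neg}
Let Assumption~\ref{A} hold. If the measure $d\nu=p^2(dM+\sigma\,d\lambda)$ has a nonzero negative part $\nu_-$, then $N_-(h)=\infty$.
\end{lemma}

\begin{proof}
The set $\LL\D$ is dense in $L^2(|\nu|)$. Indeed, if $g$ is orthogonal to it, then Fubini's theorem shows that the continuous function $\int e^{-t\lambda}g\,d|\nu|$ vanishes for all $t>0$. The finite measure $e^{-\lambda}g\,d|\nu|$ then annihilates all polynomials in $e^{-\lambda}$, so $g=0$ by the Weierstrass theorem.

Since $M\ge0$, the measure $\nu_-$ has no atoms. Therefore, for any $N$, there are orthonormal functions $g_1,\dots,g_N\in L^2(|\nu|)$ vanishing outside the negative set of a Hahn decomposition of $\nu$. The matrix $\big(\int g_i\bar g_j\,d\nu\big)$ equals $-I$. It remains negative definite when the $g_j$ are replaced by sufficiently close functions $\LL f_j$, $f_j\in\D$. By \eqref{id1}, the functions $p(\partial)f_j$ span an $N$-dimensional subspace on which $h$ is negative definite.
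\end{proof}

\subs{4.2}
\emph{Proof of \eqref{eq}.} Put
\[
\ell=[k/2]+1,\qquad p(\lambda)=(\lambda-\beta)^\ell,\qquad c=v_0/\Gamma(-k),
\]
so that $2\ell-2\le k<2\ell$, and $c=0$ for integer $k$. Since $p(-\partial)^2=e^{-\beta t}\partial^{2\ell}e^{\beta t}$, kernel \eqref{v} satisfies
\begin{align*}
p(-\partial)^2v(t)&=v_0\,k(k-1)\cdots(k-2\ell+1)\,(t+\rho)^{k-2\ell}e^{-\beta t}\\
&=c\,\Gamma(2\ell-k)\,(t+\rho)^{k-2\ell}e^{-\beta t}.
\end{align*}
By Euler's integral, Assumption~\ref{A} holds with
\begin{equation}\label{sigma}
\sigma(\lambda)=c\,(\lambda-\beta)^{-k-1}e^{-\rho(\lambda-\beta)}\ \text{ for }\lambda>\beta,\qquad\sigma(\lambda)=0\ \text{ for }\lambda\le\beta .
\end{equation}

If $c\ge0$, then $N_-(h)\ge N_-(v)$ by Lemma~\ref{pos}.

If $c<0$, then $\int_\beta^{\beta+1}\sigma\,d\lambda=-\infty$, whereas $M$ is locally finite. So $dM+\sigma\,d\lambda$ gives negative mass to $(\beta+\delta,\beta+1)$ for small $\delta>0$, and $N_-(h)=\infty$ by Lemma~\ref{neg}.

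In both cases \eqref{chain} yields \eqref{eq}. \qed

\subs{4.3}
To complete the proof of Theorem~\ref{main}, it remains to show that the common value in \eqref{eq} is $\ell$ when $c>0$.

A function in $\D$ belongs to $\partial^\ell\D$ exactly when its moments of orders $0,\dots,\ell-1$ vanish. As $p(\partial)=e^{\beta t}\partial^\ell e^{-\beta t}$, it follows that
\[
p(\partial)\D=\{f\in\D:\ (\LL f)^{(j)}(\beta)=0\ \text{ for }0\le j<\ell\}.
\]
This subspace has codimension $\ell$, and the form $v$ is nonnegative on it by \eqref{id1} with $M=0$. Hence $N_-(v)\le\ell$.

Let $\K$ be a complement of $p(\partial)\D$ in $\D$. For $f\in\K\setminus\{0\}$, the function $|\LL f|^2$ vanishes at $\beta$ to order at most $2\ell-2\le k$. By \eqref{sigma}, the integral in \eqref{cond} is then infinite, and Lemma~\ref{pos} gives $N_-(h)\ge\ell$. Now use \eqref{chain}. \qed

\begin{remark}
For noninteger $k$ the condition $M(\{\beta\})=0$ can be dropped. It is not used when $c<0$. When $c>0$, an atom at $\beta$ adds only a finite term to $\lim h[T^nf]$, and this limit is $-\infty$ on $\K\setminus\{0\}$. For integer $k$ it cannot be dropped, as the example $h_0(t)=2e^{-t}$, $v(t)=-e^{-t}$ from \cite{Y} shows.
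\end{remark}

\begin{remark}
Let $k<0$ and $\beta\ge0$ in \eqref{v}, and suppose that $V$ is bounded. Then Assumption~\ref{A} holds with $p=1$ and function \eqref{sigma}. If $dM+\sigma\,d\lambda\ge0$, then $H\ge0$ by \eqref{id1} and Theorem~\ref{closure}. Otherwise $N_-(H)=\infty$ by Lemma~\ref{neg}. This is the positivity criterion of \cite[Theorem~4.6]{Y}.
\end{remark}

\section{Perturbations of finite rank}

\subs{5.1}
By Kronecker's theorem (see \cite{Pe}), self-adjoint Hankel operators $V$ of finite rank have real kernels of the form
\begin{equation}\label{kron}
v(t)=\sum_{j=1}^JP_j(t)e^{-\beta_jt}.
\end{equation}
Here the $\beta_j$ are distinct, $\operatorname{Re}\beta_j>0$, and $P_j$ is a polynomial of degree $K_j$ with leading coefficient $\mathsf p_j\ne0$. The nonreal terms occur in complex conjugate pairs. The next statement contains \cite[Theorem~5.1]{Y}.

\begin{theorem}\label{fr}
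Let $v$ be given by \eqref{kron}, and let $M$ have no atoms at $0$ or at the real points $\beta_j$. Then
\[
N_-(H_0+V)=N_-(V)=\frac12\Big(\sum_{j=1}^J(K_j+1)-\sum_{\beta_j\in\R,\ K_j\ \mathrm{even}}\sgn\mathsf p_j\Big).
\]
\end{theorem}

The first equality needs no new argument. The polynomial $p(\lambda)=\prod_j(\lambda-\beta_j)^{K_j+1}$ is real and $p(-\partial)v=0$. So Assumption~\ref{A} holds with $\sigma=0$, and Lemma~\ref{pos} and \eqref{chain} apply.

\subs{5.2}
The second equality is due to Yafaev \cite{Yf}. For completeness we give a condensed version of his computation. Let $w=\LL f$, $f\in\D$. Then $\LL(\bar f\star f)(\lambda)=\overline{w(\bar\lambda)}\,w(\lambda)$ for $\lambda\in\C$. The $j$th term of \eqref{kron} contributes to $v[f]$ the value at $\beta_j$ of $P_j(-d/d\lambda)$ applied to this function. By the Leibniz rule,
\[
v[f]=\sum_{j=1}^J\ \sum_{a+b\le K_j}c^{(j)}_{ab}\,\overline{w^{(a)}(\bar\beta_j)}\,w^{(b)}(\beta_j),
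\]
where $c^{(j)}_{ab}=(-1)^{K_j}\binom{K_j}{a}\mathsf p_j$ for $a+b=K_j$. The coordinates $w^{(b)}(\beta_j)$, $0\le b\le K_j$, take arbitrary values, because the functions $t^be^{-\beta_jt}$ are linearly independent. Thus $N_-(v)$ is the number of negative squares of a Hermitian form in these $\sum_j(K_j+1)$ coordinates.

Rescale the coordinate $w^{(b)}(\beta_j)$ by the factor $\tau^{b-K_j/2}$ and let $\tau\to+\infty$. The form converges to its part with $a+b=K_j$. In this limit each coordinate $w^{(b)}(\beta_j)$ is coupled only to $w^{(K_j-b)}(\bar\beta_j)$, with a nonzero coefficient. The limit is therefore nondegenerate and has the same signature as the original form.

Each coupled pair of distinct coordinates gives one positive and one negative square. A coordinate is coupled to itself exactly when $\beta_j$ is real and $b=K_j/2$, and then it gives a square with the sign of $\mathsf p_j$. Counting the negative squares finishes the proof of Theorem~\ref{fr}. \qed

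\end{document}
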